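\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}^0}
\newcommand{\CF}{(C/\mathcal{F}^0)}
\newcommand{\rC}{\overline{C}}

\begin{document}

\title{Homology of distributive lattices via orthogonal idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Przytycki and Putyra for the four-term
homology of a finite distributive lattice, for all integer scalars. The
join-irreducible elements define orthogonal idempotent chain maps, and with
their help the reduced complex splits into four blocks that do not depend on the
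scalars. On each block one integer both divides the differential and annihilates
the homology. The homology can then be read off from the ranks of the chain
groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Multi-term distributive homology \cite{Prz,PS} grew out of the rack homology of
Fenn, Rourke and Sanderson \cite{FRS}. A distributive lattice carries four
mutually distributive operations, so its homology depends on four integers
$a,b,c,d$. Przytycki and Sikora conjectured the ranks of these groups for
Boolean algebras when $d=0$ \cite[Conjecture~29]{PS}, and Przytycki and Putyra
determined the groups for every finite distributive lattice and all scalars
\cite[Theorem~5.11]{PP}.\footnote{Statements in \cite{PP} and \cite{PS} are
numbered as in the arXiv versions.} The purpose of this paper is to give a
simpler proof of their result, which is Theorem~\ref{thm:main} below.

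The proof in \cite{PP} is the only one known to us; see \cite{Prz,Prz26} for
surveys and \cite{PP2} for later work on the degenerate part. It begins with the
two-element lattice. Assuming $\gcd(a,b,c)=1$, it splits homology between a
principal ideal and a principal filter, repeats this along a maximal chain, and
uses the theorem that the length of such a chain is the number of non-minimal
irreducible elements. The initially degenerate part is obtained from recursions
derived from the Universal Coefficient Theorem. Finally, the coprimality
assumption is removed by tracking how diagonal forms change when a differential
is rescaled.

We avoid the iteration, the recursions and the rescaling by splitting the chain
complex itself, once and for all scalars. Each non-minimal irreducible element
gives a retraction of the lattice onto a two-element sublattice, and on reduced
chains these retractions are orthogonal idempotents (Lemma~\ref{lem:idem}). A
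minimal counterexample argument shows that $a$ annihilates the homology of their
common kernel (Lemma~\ref{lem:key}). These two lemmas are the new steps.

The other ingredients have earlier sources. The two chain homotopies we use are
those of \cite[Lemma~4.3, Proposition~5.4, Lemma~5.10]{PP}, with one-term
versions in \cite{PS}. The idea of comparing a divisor of the differential with
an annihilator of homology is used for the two-element lattice in
\cite[Lemma~5.5, Remark~5.9]{PP}; here it does the entire computation. Our
idempotents are modeled on the orthogonal idempotents of Rota's valuation ring,
and Lemma~\ref{lem:key} is an analogue of the fact that a valuation is
determined by its values on irreducible elements \cite{Rota,Gei}. Apart from the
definition of the complex, everything we use is proved below.

The second section fixes the notation. In the third section we split the reduced
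complex into four blocks, and in the fourth we compute their homology. The fifth
section contains two by-products of the argument.

\section{Four-term chain complexes}

\subsection{Lattices}
Throughout, $L$ is a finite distributive lattice with least element $\bot$ and
greatest element $\top$. An element $y$ is \emph{irreducible} if $y=u\lor v$
implies $y\in\{u,v\}$. Let $J(L)$ be the set of irreducible elements other than
$\bot$, and let $J=|J(L)|$. For any $y\in L$ put
\[
	y_*:=\bigvee_{u<y}u,
\]
where the empty join is $\bot$. Then $y_*<y$ if $y\in J(L)$, and $y_*=y$
otherwise.

An \emph{endomorphism} of $L$ is a map $L\to L$ preserving $\lor$ and $\land$;
it need not preserve $\bot$ or $\top$. Constant maps are endomorphisms and, by
distributivity, so are the maps $x\mapsto x\lor y$ and $x\mapsto x\land y$.

\subsection{The complex}
Put $x\vdash y:=x$ and $x\dashv y:=y$. For $n\geqslant0$ let $C_n(L)$ be the
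free abelian group on $L^{n+1}$. For $\star\in\{\vdash,\lor,\land,\dashv\}$ and
$n\geqslant 1$ define
\[
	d_i^\star(x_0,\dots,x_n):=(x_0\star x_i,\dots,x_{i-1}\star x_i,x_{i+1},\dots,x_n),
	\qquad
	\partial^\star:=\sum_{i=0}^n(-1)^id_i^\star,
\]
and let $\partial^\star=0$ on $C_0(L)$. The \emph{four-term complex} with scalars
$a,b,c,d\in\Z$ is $C(L)$ with the differential
\[
	\partial:=a\,\partial^{\vdash}+b\,\partial^{\lor}+c\,\partial^{\land}+d\,\partial^{\dashv}.
\]
Here $\partial^2=0$ for all scalars, because mutual right distributivity of the
four operations gives $d_i^{\star}d_j^{\star'}=d_{j-1}^{\star'}d_i^{\star}$ for
$i<j$ (see \cite{PS}). As in \cite{PP} we write
\[
	\Sigma=a+b+c+d,\quad g=\gcd(a+b,a+c),\quad g_3=\gcd(a,b,c),\quad g_4=\gcd(a,b,c,d).
\]
A greatest common divisor is nonnegative, and it is zero only when all its
arguments are.

Fix $t\in L$. The \emph{reduced} complex is $C(L,t):=C(L)/C(\{t\})$. Its
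\emph{initially degenerate} part $\F(L,t)$ is spanned by the classes of tuples
with $n\geqslant 1$ and $x_0=x_1$, and its \emph{initially normalized} part is
$\CF(L,t):=C(L,t)/\F(L,t)$.

\section{Decompositions of the reduced complex}

An endomorphism of $L$ acts on tuples entry by entry, and this action commutes
with each $\partial^\star$. We use one symbol for an endomorphism and for the
maps it induces on chains and on homology. In particular, $w\lor y$ and
$w\land y$ are defined when $w$ is a chain or a homology class.

Let $\rC=\rC(L)$ consist of the chains whose coefficients sum to zero in each
degree. It is the kernel of the projection of $C(L)$ onto $C(\{t\})$ induced by
the constant map, so
\begin{equation}\label{eq:point}
	C(L)=C(\{t\})\oplus\rC\qquad\text{and}\qquad C(L,t)\cong\rC.
\end{equation}
The isomorphism takes the class of $(x_0,\dots,x_n)$ to
$(x_0,\dots,x_n)-(t,\dots,t)$. We work with $\rC$ because \emph{every
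endomorphism preserves $\rC$, and constant maps act on it as zero}.

\subsection{The initially degenerate part}
Define
\[
	\sigma(x_0,\dots,x_n):=(x_0,x_0,x_1,\dots,x_n),\qquad
	\rho(x_0,\dots,x_n):=(x_1,x_1,x_2,\dots,x_n),
\]
with $\rho=0$ in degree $0$. The map $\rho$ is idempotent, preserves $\rC$ and
commutes with endomorphisms. Hence
\[
	\rC=F\oplus Q,\qquad\text{where}\quad F:=\rho(\rC),\quad Q:=\rC\cap\ker\rho,
\]
and endomorphisms preserve both summands. The group $F$ consists of those chains
in $\rC$ that involve only tuples with $x_0=x_1$. Therefore
\begin{equation}\label{eq:ranks}
	\rk F_n=|L|^n-1,\qquad \rk Q_n=|L|^n(|L|-1).
\end{equation}

\begin{lemma}\label{lem:FQ}
Each $\partial^\star$ preserves $F$ and $Q$, and there are isomorphisms of
complexes $F\cong\F(L,t)$ and $Q\cong\CF(L,t)$. Moreover, $\Sigma$ annihilates
$H(F)$, and $\partial^{\dashv}$ vanishes on $Q$.
\end{lemma}

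\begin{proof}
We have $d_0^\star\sigma=d_1^\star\sigma$ because $x\star x=x$, and
$d_{i+1}^\star\sigma=\sigma d_i^\star$ for $i\geqslant1$. In positive degrees
also $\sigma d_0^\star=\rho$. Thus
\[
	\partial^\star\sigma+\sigma\partial^\star=\rho
\]
in all degrees. As $(\partial^\star)^2=0$, it follows that $\rho$ commutes with
$\partial^\star$, which therefore preserves $F$ and $Q$. The isomorphism in
\eqref{eq:point} carries $\F(L,t)$ onto $F$, so $\CF(L,t)\cong\rC/F\cong Q$.

Next, $\sigma$ preserves $F$, and on $F$ the map
$\partial\sigma+\sigma\partial=\Sigma\rho$ is multiplication by $\Sigma$.
Finally, $d_0^{\dashv}=d_1^{\dashv}$, while for $i\geqslant2$ the face
$d_i^{\dashv}(x_0,\dots,x_n)$ begins with $x_i,x_i$. Hence
$\partial^{\dashv}Q\subset F\cap Q=0$.
\end{proof}

\subsection{Idempotents from irreducible elements}
For $y\in L$ consider the endomorphism
\begin{equation}\label{eq:e}
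	e_y(x):=(x\land y)\lor y_*=
	\begin{cases}
		y,   & x\geqslant y,\\
		y_*, & \text{otherwise}.
	\end{cases}
\end{equation}
The second equality holds because $x\land y<y$ implies $x\land y\leqslant y_*$.

\begin{lemma}\label{lem:idem}
The maps $e_y$ act on $\rC$ as pairwise orthogonal idempotents. The image of
$e_y$ is $\rC(\{y_*,y\})$, which is zero unless $y\in J(L)$.
\end{lemma}

\begin{proof}
By \eqref{eq:e}, $e_y$ is a retraction of $L$ onto $\{y_*,y\}$, so only
orthogonality needs an argument. If $z\neq y$, then
\[
	z\geqslant y\iff z>y\iff z_*\geqslant y.
\]
Thus $e_y(z)=e_y(z_*)$. The map $e_ye_z$ is therefore constant, and it acts on
$\rC$ as zero.
\end{proof}

Consequently, for $K=F$ and for $K=Q$ we have $K=K'\oplus K''$, where
\[
	K':=\bigoplus_{y\in J(L)}e_yK,\qquad
	K'':=\{w\in K\mid e_yw=0\text{ for all }y\in L\}.
\]
This gives a decomposition into four blocks,
\begin{equation}\label{eq:blocks}
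	\rC=Q'\oplus Q''\oplus F'\oplus F'',
\end{equation}
each preserved by every $\partial^\star$. For $y\in J(L)$ the summands $e_yF$
and $e_yQ$ are the complexes $F$ and $Q$ of the two-element lattice $\{y_*,y\}$,
because $e_y$ commutes with $\rho$. So \eqref{eq:ranks} gives
\begin{equation}\label{eq:ranks2}
	\rk F'_n=J(2^n-1),\qquad \rk Q'_n=J2^n.
\end{equation}

\section{Computation of four-term homology}

\subsection{Complexes with a modulus}
Let $K$ be a complex of finitely generated free abelian groups, zero in negative
degrees, and put
\[
	\chi_n(K):=\rk K_n-\rk K_{n-1}+\dots+(-1)^n\rk K_0.
\]

\begin{definition}
The complex $K$ has \emph{modulus} $m\geqslant0$ if $\partial K\subset mK$ and
$mH(K)=0$.
\end{definition}

\begin{lemma}\label{lem:modulus}
Let $K$ have modulus $m$. Then $H_n(K)=K_n$ if $m=0$, and
$H_n(K)\cong\Z_m^{\chi_n(K)}$ if $m>0$.
\end{lemma}

\begin{proof}
If $m=0$, then $\partial=0$. Let $m>0$, and write $Z_n$ and $B_n$ for the cycles
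and the boundaries. The two hypotheses give
\[
	mZ_n\subset B_n\subset Z_n\cap mK_n=mZ_n,
\]
where the equality holds because $K_{n-1}$ has no torsion. Thus $B_n=mZ_n$ and
$H_n(K)\cong\Z_m^{\rk Z_n}$. Moreover,
$\rk K_n=\rk Z_n+\rk B_{n-1}=\rk Z_n+\rk Z_{n-1}$, so $\rk Z_n=\chi_n(K)$.
\end{proof}

We shall see that every block in \eqref{eq:blocks} has a modulus.

\subsection{Annihilators of homology}

\begin{lemma}\label{lem:htpy}
The number $g$ annihilates $H(\rC)$, and every class $\gamma\in aH(\rC)$
satisfies
\begin{equation}\label{eq:val}
	\gamma=(\gamma\lor u)+(\gamma\land u)\qquad\text{for all }u\in L.
\end{equation}
\end{lemma}

\begin{proof}
For $w\in\rC_n$ let $(w,u)\in\rC_{n+1}$ be obtained by appending $u$ to each
tuple. Separating the last face from the others, we get
\[
	\partial(w,u)=(\partial w,u)+(-1)^{n+1}\bigl(aw+b(w\lor u)+c(w\land u)\bigr).
\]
The last face for $\dashv$ does not appear, since the coefficients of $w$ sum to
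zero. For the same reason the zeroth faces contribute nothing when $n=0$. Hence
every $\alpha\in H(\rC)$ satisfies
\begin{equation}\label{eq:rel}
	a\alpha+b(\alpha\lor u)+c(\alpha\land u)=0.
\end{equation}
Constant maps act as zero, so $u=\bot$ gives $(a+b)\alpha=0$ and $u=\top$ gives
$(a+c)\alpha=0$. Thus $g$ annihilates $H(\rC)$, and both $b$ and $c$ act on it
as $-a$. Now \eqref{eq:rel} becomes \eqref{eq:val} for $\gamma=a\alpha$.
\end{proof}

\begin{lemma}\label{lem:key}
If $\alpha\in H(\rC)$ and $e_y\alpha=0$ for all $y\in L$, then $a\alpha=0$. In
particular, $a$ annihilates $H(Q'')$ and $H(F'')$.
\end{lemma}

\begin{proof}
Suppose $a\alpha\neq0$. Since $\alpha\land\top=\alpha$, there is a minimal
$y\in L$ for which $\gamma:=a(\alpha\land y)$ is nonzero. For every $u<y$ we
have $\gamma\land u=a(\alpha\land u)=0$, so $\gamma\lor u=\gamma$ by
\eqref{eq:val}. Taking the join with all these $u$ in turn, we obtain
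\[
	\gamma=\gamma\lor y_*=a\,e_y\alpha=0,
\]
a contradiction. The last claim follows because $H(Q'')$ and $H(F'')$ are direct
summands of $H(\rC)$ on which every $e_y$ vanishes.
\end{proof}

\subsection{Homology of the four blocks}

\begin{proposition}\label{prop:moduli}
The complexes $Q'$, $Q''$, $F'$ and $F''$ have moduli $g$, $g_3$,
$\gcd(g,\Sigma)$ and $g_4$ respectively.
\end{proposition}

\begin{proof}
The homology of every block is annihilated by $g$ (Lemma~\ref{lem:htpy}), that
of $F'$ and $F''$ by $\Sigma$ (Lemma~\ref{lem:FQ}), and that of $Q''$ and $F''$
by $a$ (Lemma~\ref{lem:key}). As $\gcd(g,a)=g_3$ and $\gcd(g,a,\Sigma)=g_4$,
each of the four numbers annihilates the homology of its block.

It remains to check that they divide the differential. For $F''$ this is clear,
and for $Q''$ it holds because $\partial^{\dashv}$ vanishes on $Q$. If $u$ is an
element of a two-element lattice, then one of the maps $x\mapsto x\lor u$ and
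$x\mapsto x\land u$ is the identity, and the other is constant with value $u$.
Hence $\partial^{\lor}+\partial^{\land}=\partial^{\vdash}+\partial^{\dashv}$ on
$Q'$ and $F'$, so that on these blocks
\[
	\partial=(a+b)\,\partial^{\lor}+(a+c)\,\partial^{\land}+(d-a)\,\partial^{\dashv}.
\]
On $Q'$ the last term vanishes, so $g$ divides $\partial$. On $F'$ it is enough
to note that $\gcd(g,\Sigma)$ divides $d-a=\Sigma-(a+b)-(a+c)$.
\end{proof}

The formula of Przytycki and Putyra is now a matter of substitution.

\begin{theorem}[{\cite[Theorem~5.11]{PP}}]\label{thm:main}
Let $L$ be a finite distributive lattice, $t\in L$ and $a,b,c,d\in\Z$. Let
$p(n)\in\{0,1\}$ be the residue of $n$ modulo $2$, and put
\[
	r_{n,k}=\frac{k^{n+1}+(-1)^n}{k+1},\qquad s_n=J\bigl(r_{n,2}-p(n+1)\bigr).
\]
Then for every $n\geqslant0$
\[
H_n(\CF(L,t))\cong\begin{cases}
	\Z^{|L|^n(|L|-1)}, & g=0,\ a=0,\\
	\Z^{J2^n}\oplus\Z_{g_3}^{(|L|-1)r_{n,|L|}-Jr_{n,2}}, & g=0,\ a\neq0,\\
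	\Z_g^{Jr_{n,2}}\oplus\Z_{g_3}^{(|L|-1)r_{n,|L|}-Jr_{n,2}}, & g\neq0,
\end{cases}
\]
and
\[
H_n(\F(L,t))\cong\begin{cases}
	\Z^{|L|^n-1}, & \Sigma=0,\ g=0,\ a=0,\\
	\Z_{g_4}^{r_{n,|L|}-p(n+1)}, & \Sigma\neq0,\ g=0,\ a=0,\\
	\Z^{J(2^n-1)}\oplus\Z_{g_4}^{r_{n,|L|}-s_n-p(n+1)}, & \Sigma=0,\ g=0,\ a\neq0,\\
	\Z_{\gcd(g,\Sigma)}^{s_n}\oplus\Z_{g_4}^{r_{n,|L|}-s_n-p(n+1)}, & \text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:FQ} the two groups are $H_n(Q')\oplus H_n(Q'')$ and
$H_n(F')\oplus H_n(F'')$. We have $r_{n,k}=k^n-k^{n-1}+\dots+(-1)^n$, and in
particular $r_{n,1}=p(n+1)$. So \eqref{eq:ranks}, \eqref{eq:ranks2} and
Proposition~\ref{prop:moduli} give the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{block} & \text{modulus} & \text{rank in degree }n & \chi_n\\
\hline
Q'  & g              & J2^n              & Jr_{n,2}\\
Q'' & g_3            & |L|^n(|L|-1)-J2^n & (|L|-1)r_{n,|L|}-Jr_{n,2}\\
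F'  & \gcd(g,\Sigma) & J(2^n-1)          & s_n\\
F'' & g_4            & |L|^n-1-J(2^n-1)  & r_{n,|L|}-p(n+1)-s_n
\end{array}
\]
Apply Lemma~\ref{lem:modulus} to each row. Since $g_3=\gcd(g,a)$ and
$g_4=\gcd(g,a,\Sigma)$, the cases in the statement record which moduli are zero.
The one exception is $\Sigma\neq0$, $g=a=0$, where $F'$ and $F''$ have the same
nonzero modulus $g_4=|\Sigma|$ and their exponents have been added.
\end{proof}

\begin{corollary}
The four-term homology of $L$ is
\[
	H_n(L)\cong H_n(\{t\})\oplus H_n(\F(L,t))\oplus H_n(\CF(L,t)).
\]
Here $H_n(\{t\})=\Z$ if $n=0$ or $\Sigma=0$. In the remaining cases
$H_n(\{t\})$ is $\Z_{|\Sigma|}$ for odd $n$ and zero for even $n$.
\end{corollary}

\begin{proof}
Use \eqref{eq:point} and Lemma~\ref{lem:FQ}. The differential on
$C_n(\{t\})=\Z$ is multiplication by $\Sigma$ for even $n>0$ and is zero
otherwise.
\end{proof}

\section{Odds and ends}

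\subsection{Normalized homology}
The same argument recovers \cite[Theorem~5.13]{PP}. The normalized complex
$C^N(L)$ is the quotient of $C(L)$ by the subcomplex spanned by tuples with two
equal neighboring entries. It is the direct sum of a copy of $\Z$ in degree $0$
and the image $N$ of $\rC$. Endomorphisms and the maps $w\mapsto(w,u)$ descend
to $N$, and $\partial^{\dashv}$ vanishes there. Hence the proofs given for $Q$
show that $N=N'\oplus N''$, with moduli $g$ and $g_3$.

The rank of $N_n$ is $|L|-1$ for $n=0$ and $|L|(|L|-1)^n$ for $n>0$. Thus
$\chi_n(N)=(|L|-1)^{n+1}$ and $\chi_n(N')=J$, and for $g\neq0$ we get
\[
	H_n(N)\cong\Z_g^J\oplus\Z_{g_3}^{(|L|-1)^{n+1}-J}.
\]
If $g=0$ and $a\neq0$, the first summand is replaced by $N'_n$, which is $\Z^J$
for $n=0$ and $\Z^{2J}$ for $n>0$. If $g=a=0$, then $H_n(N)=N_n$.

\subsection{Automorphisms}
The decomposition \eqref{eq:blocks} involves no choice of a base point or of a
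maximal chain. An automorphism $\varphi$ of $L$ satisfies
$\varphi e_y=e_{\varphi(y)}\varphi$, so it preserves the four blocks and permutes
the summands $\rC(\{y_*,y\})$. When $\gcd(a,b,c)=1$, the blocks $Q''$ and $F''$
have modulus $1$ and are acyclic. Writing $B_1$ for the two-element lattice, we
obtain in this case an isomorphism
\[
	H_n(\rC(L))\cong\Z[J(L)]\otimes H_n(\rC(B_1))
\]
of modules over the automorphism group of $L$, which acts on the right-hand side
by permuting $J(L)$.

\end{document}
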